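\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\mathrm{vol}}
\allowdisplaybreaks

\begin{document}

\title{Pre-Lie algebra structures on simple Lie algebras of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

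\subjclass[2020]{17D25, 17B65, 17B66, 17B56}
\keywords{Pre-Lie algebra, linearly compact Lie algebra, Lie algebra of Cartan type, bijective $1$-cocycle}

\begin{abstract}
A finite-dimensional complex simple Lie algebra has no compatible pre-Lie algebra structure, whereas the simple Lie algebra $W_n$ of formal vector fields has one. We show that the Lie algebras $W_n$ are the only simple linearly compact Lie algebras with a continuous compatible pre-Lie algebra structure. In particular, the bracket of divergence-free or Hamiltonian vector fields in dimension at least two, or of contact vector fields in dimension at least three, is never the commutator of a pre-Lie product given by a bidifferential operator. We also classify the graded pre-Lie algebra structures on $W_n$ for all $n$. They correspond to the $n\times n$ matrices whose eigenvalues satisfy a nonresonance condition.
\end{abstract}

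\maketitle
\tableofcontents

\section{Introduction}
This paper solves the existence problem for continuous pre-Lie algebra structures on simple linearly compact Lie algebras. In the cases where such structures exist, the graded ones are classified.

\subsection{Pre-Lie algebra structures on simple Lie algebras}
A (compatible) \textbf{pre-Lie algebra structure} on a Lie algebra $L$ is a binary operation $\diamond$ such that
\[
a\diamond b-b\diamond a=[a,b],\qquad [a,b]\diamond c=a\diamond(b\diamond c)-b\diamond(a\diamond c),\qquad \forall a,b,c\in L.
\]
It is the infinitesimal form of a left-invariant flat torsion-free connection on a Lie group. Deciding which Lie algebras have such a structure is a basic problem of the subject \cite{Mil,Bu06}.

In characteristic $0$ there is none on a finite-dimensional semisimple Lie algebra \cite{Hel,Med}. This obstruction disappears once the setting is enlarged, and the problem has been studied for simple modular Lie algebras \cite{Bu94} and for finite-dimensional simple Lie superalgebras \cite{Zha}. In infinite dimension, the graded structures on the Witt and Virasoro algebras were studied in \cite{Kup,Cha,KCB}, those on their high rank analogues in \cite{Xu}, and deformations of the standard product on vector fields in \cite{Dzh}.

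\subsection{Lie algebras of Cartan type}
The natural infinite-dimensional counterparts of the finite-dimensional simple Lie algebras are the simple linearly compact ones. By Cartan's theorem \cite{Car,Gui,Kac}, they form four series $W_n$, $S_n$, $H_n$ and $K_n$, consisting of all, divergence-free, Hamiltonian and contact formal vector fields respectively. The flat connection
\begin{equation}\label{eq:flat}
\nabla_X\Big(\sum_i g_i\partial_i\Big)=\sum_i X(g_i)\partial_i
\end{equation}
is a pre-Lie algebra structure on $W_n$, but it does not restrict to the other three series. To our knowledge, the existence problem for them has remained open. Our main result is the following.

\begin{thm}\label{thm:main}
A simple linearly compact Lie algebra over $\C$ has a continuous pre-Lie algebra structure if and only if it is isomorphic to $W_n$ for some $n\geq1$.
\end{thm}

The product is not assumed to be graded, invariant under any symmetry, or given by differential operators. We make no claim about discontinuous products.

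The finite-dimensional proof compares traces, which are not available here. Instead we bound the rank of the module of left multiplications over the enveloping algebra of the translations. Few modules satisfy this bound, and their $1$-cocycles are essentially Lie derivatives of a formal tensor field. In each case this tensor field turns out to have too many infinitesimal symmetries or too many infinitesimal deformations.

\subsection{Graded structures on $W_n$}
We also determine all pre-Lie algebra structures on $W_n$ which respect the standard grading. They are in bijection with the $n\times n$ matrices whose eigenvalues $\lambda_1,\dots,\lambda_n$ satisfy
\begin{equation}\label{eq:nonres}
1+a_1\lambda_1+\dots+a_n\lambda_n\neq0\qquad\text{for all positive integers }a_1,\dots,a_n .
\end{equation}
The zero matrix gives Eq.~\eqref{eq:flat}. This is an analogue in $n$ variables of the classifications in \cite{Cha,KCB}. The degree $0$ part of $W_n$ is $\mathfrak{gl}_n$, whose pre-Lie algebra structures were classified in \cite{Bau}.

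\subsection{Outline of the paper}
In Section~\ref{sec:rank}, we prove the rank bound (Proposition~\ref{pro:bound}) and list the simple modules which satisfy it (Proposition~\ref{pro:list}).

In Section~\ref{sec:SH}, we rule out $H_n$ and $S_n$ (Propositions~\ref{pro:H} and~\ref{pro:S}).

In Section~\ref{sec:K}, we rule out $K_n$ (Proposition~\ref{pro:K}). We then deduce Theorem~\ref{thm:main} and its consequences for polynomial and smooth vector fields (Corollary~\ref{cor:local}).

In Section~\ref{sec:W}, we classify the graded structures on $W_n$ (Theorem~\ref{thm:W}).

The ground field is $\C$ unless stated otherwise. For linearly compact spaces, linear maps are continuous, submodules are closed and $V^*$ is the continuous dual. A module is \textbf{trivial} if the action is zero. A \textbf{$1$-cocycle} with values in an $L$-module $V$ is a linear map $\pi:L\to V$ such that
\[
\pi([a,b])=a\,\pi(b)-b\,\pi(a),\qquad\forall a,b\in L.
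\]
The \textbf{coboundary} of $v\in V$ is the $1$-cocycle $a\mapsto av$.

\section{Bijective $1$-cocycles and modules of small rank}\label{sec:rank}
We fix notation for the series $S$, $H$ and $K$. Then we show that the target of a bijective $1$-cocycle has small rank, and determine its possible simple subquotients.

\subsection{The series $S$, $H$ and $K$}
Let $\OO$ be the algebra of formal power series in $n$ variables and $\fm$ its maximal ideal. Let $\Omega^k$ and $Z^k$ be the spaces of all and of closed formal $k$-forms. Since $S_2=H_2$ and $K_1=W_1$, in Sections~\ref{sec:rank}--\ref{sec:K} we let $L$ be one of the following Lie algebras. Each has a grading $L=\prod_{j\geq-2}L_j$ and a basis of open subspaces $L^{(N)}$, $N\geq2$.

\begin{enumerate}
\item $S_n$, $n\geq3$, consists of the divergence-free formal vector fields. The map $X\mapsto i_X\vol$ identifies it with $Z^{n-1}$. The fields in $L_j$ have coefficients of degree $j+1$, and those in $L^{(N)}$ have coefficients in $\fm^N$.

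\item $H_n$, $n=2m\geq2$, is $\OO/\C$ in the variables $p_i,q_i$, with the Poisson bracket $\{f,g\}=\sum_i(f_{p_i}g_{q_i}-f_{q_i}g_{p_i})$. Here $L_j$ consists of the forms of degree $j+2$ and $L^{(N)}=\fm^N$.

\item $K_n$, $n=2m+1\geq3$, is $\OO$ in the variables $p_i,q_i,z$, with $[f,g]=X_f(g)-2f_zg$, where
\begin{equation}\label{eq:Xf}
X_f=2f\partial_z+\sum_i\big(A_i(f)B_i-B_i(f)A_i\big),\quad A_i=\partial_{p_i}+q_i\partial_z,\quad B_i=\partial_{q_i}-p_i\partial_z .
\end{equation}
The contact form is $\theta=dz+\sum_i(p_idq_i-q_idp_i)$, and $\theta(X_f)=2f$. The variables $p_i,q_i$ have weight $1$ and $z$ has weight $2$. Here $L_j$ consists of the polynomials of weight $j+2$ and $L^{(N)}=\fm^N$. We write $E$ for the element $z\in L_0$, which acts on $L_j$ by $j$.
\end{enumerate}

Set
\[
\fd=L_{-2}\oplus L_{-1},\qquad \fp=\prod_{j\geq0}L_j,\qquad \fs=[L_0,L_0].
\]
Thus $\dim\fd=n$, and $\fs$ is $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2m}$. We have $L_0=\fs$ for $S_n$ and $H_n$, and $L_0=\fs\oplus\C E$ for $K_n$. Put $\kappa=n-1$ for $S_n$ and $\kappa=1$ otherwise. Then
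\begin{equation}\label{eq:filt}
[\fp,L^{(N)}]\subset L^{(N)},\quad [\fd,L^{(N+1)}]\subset L^{(N)},\quad \dim L/L^{(N)}=\kappa\frac{N^n}{n!}+O(N^{n-1}).
\end{equation}

We use the following standard facts. The spaces $L_{-1}$ and $L_1$ contain no nonzero $\fs$-invariants and generate a dense subalgebra, and $[L_0,L_j]=L_j$ for $j\neq0$. For $S_n$ and $H_n$, the $\fs$-modules $L_j$, $j\geq-1$, are irreducible and pairwise nonisomorphic.

Irreducible $\mathfrak{sl}_n$-modules are labelled by partitions, so that the polynomials of degree $j$ have type $(j)$. For $1\leq k<n$, the closed $k$-forms with coefficients of degree $j$ have type $(j+1,1^{k-1})$.

\subsection{The rank bound}
The dual of an $L$-module $V$ is a right module by $(\mu a)(v)=\mu(av)$.

\begin{defi}
A linearly compact $L$-module $V$ is \textbf{admissible} if $V^*$ is a union of finite-dimensional $\fp$-submodules, each killed by some $L^{(N)}$. Its \textbf{rank} is
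\[
\rk V=\dim_D\big(V^*\otimes_{U(\fd)}D\big),
\]
where $D$ is the skew field of fractions of $U(\fd)$.
\end{defi}

Subquotients of admissible modules are admissible, and the rank is additive on short exact sequences. An admissible module is a product of finite-dimensional irreducible $\fs$-modules. Hence, by Whitehead's lemma, every $1$-cocycle with values in it is the sum of a coboundary and a $1$-cocycle vanishing on $\fs$. The latter is a homomorphism of $\fs$-modules.

It is classical that pre-Lie algebra structures are equivalent to bijective $1$-cocycles \cite{Med,Bu06}. Given $\diamond$, one takes $V=L$ with the action by left multiplications and $\pi=\mathrm{id}$. Given $\pi$, one sets $a\diamond b=\pi^{-1}(a\,\pi(b))$.

\begin{pro}\label{pro:bound}
Let $\pi:L\to V$ be the bijective $1$-cocycle of a continuous pre-Lie algebra structure on $L$. Then $V$ is admissible, $\rk V\leq\kappa$, and $V$ has no nonzero trivial quotient.
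\end{pro}
\begin{proof}
Set
\[
M_N=\{\mu\in V^*:\ \mu x=0\text{ and }\mu(\pi(x))=0\text{ for all }x\in L^{(N)}\}.
\]
By continuity $V^*=\bigcup_NM_N$, and $\dim M_N\leq\dim L/L^{(N)}$ since $\pi$ is surjective. For $a,x\in L$, we have
\[
(\mu a)x=(\mu x)a+\mu[a,x],\qquad (\mu a)(\pi(x))=\mu(\pi([a,x]))+(\mu x)(\pi(a)).
\]
So Eq.~\eqref{eq:filt} gives $M_N\fp\subset M_N$ and $M_N\fd\subset M_{N+1}$. In particular, $V$ is admissible.

If $r$ elements of $M_N$ are linearly independent over $U(\fd)$, then
\[
r\binom{n+j}{n}\leq\dim M_{N+j}\leq\dim L/L^{(N+j)},\qquad\forall j\geq0.
\]
Hence $r\leq\kappa$. Finally, if $\mu L=0$, then $\mu\pi$ vanishes on $[L,L]$, which is dense in $L$. Thus $\mu=0$.
\end{proof}

\subsection{Simple modules of small rank}
Simple admissible modules were classified by Rudakov \cite{Ru74,Ru75} and Kostrikin \cite{Kos}; see also \cite{BDK}. We need only a small part of these results, together with estimates for the rank, and we prove this part directly.

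Let $F$ be a finite-dimensional $L_0$-module, regarded as a $\fp$-module on which $L_j$ acts by zero for $j>0$. The \textbf{tensor module}
\[
T(F)=\operatorname{Hom}_{U(\fp)}(U(L),F)=\operatorname{Hom}(U(\fd),F)
\]
has the action $(a\varphi)(u)=\varphi(ua)$, and its dual is the free $U(\fd)$-module $F^*\otimes U(\fd)$. Every $\fp$-homomorphism $V\to F$ induces an $L$-homomorphism $V\to T(F)$. We identify $F$ with the space of $\fd$-invariants of $T(F)$ and denote by $I(F)$ the submodule that it generates. If $\pr_0:L\to L_0$ is the projection, then
\begin{equation}\label{eq:aw}
(aw)(u)=\pr_0\big((\ad u)a\big)\,w,\qquad\forall a\in L,\ w\in F,\ u\in U(\fd).
\end{equation}

\begin{lem}\label{lem:simple}
Every simple admissible module $V$ is isomorphic to $I(F)$ for an irreducible $L_0$-module $F$, and $F$ is its space of $\fd$-invariants.
\end{lem}
\begin{proof}
Let $F$ be a finite-dimensional irreducible quotient of the $\fp$-module $V$. For $j>0$, the space $L_j=[L_0,L_j]$ maps into the nilpotent radical of the image of $\fp$ in $\mathfrak{gl}(F)$, so it acts by zero. Hence $V$ embeds in $T(F)$.

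The $L_0$-isotypic components of $T(F)$ are finite-dimensional. For $K_n$ this follows from the action of $E$, and for $S_n$ and $H_n$ from the fact that the symmetric powers of $\fd$ are irreducible and pairwise nonisomorphic. So $V$ contains a nonzero finite sum of homogeneous vectors. Applying elements of $\fd$ to it, we reach a nonzero $\fd$-invariant. Thus $V\supset F$ and $V=I(F)$.
\end{proof}

Let $\mathfrak u\subset\fs$ be the span of $x_1\partial_2,\dots,x_1\partial_n$ for $S_n$, and the span of $p_1^2$ for $H_n$ and $K_n$.

\begin{lem}\label{lem:symbol}
We have $\rk I(F)\geq\dim\mathfrak uF$.
\end{lem}
\begin{proof}
Let $R\subset F^*\otimes U(\fd)$ be the annihilator of $I(F)$. Then $\rk I(F)$ is $\dim F$ minus the rank of $R$. By comparing growth, the rank of $R$ equals the rank over $S(\fd)$ of its associated graded module for the Poincar\'e--Birkhoff--Witt filtration.

The adjoint action of $\fd$ on coefficients, or on generating functions, is by vector fields whose values at the origin form a basis. So the symbol of an element $r\in R$ of order $N$ is an $F^*$-valued polynomial function $\bar r(\xi)$ of a linear form $\xi$ in the coordinates.

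For $S_n$, apply Eq.~\eqref{eq:aw} to $a=\xi^{N+1}\eta$, where $\eta$ is a constant field with $\eta(\xi)=0$. It shows that $\bar r(\xi)$ vanishes on $(\xi\eta)F$. For $H_n$ and $K_n$, take $a=\xi^{N+2}$. Then $\bar r(\xi)$ vanishes on $\xi_0^2F$, where $\xi_0$ is the part of $\xi$ in the variables $p_i,q_i$. In all cases, for generic $\xi$ the symbols $\bar r(\xi)$ vanish on $\mathfrak u_\xi F$ for a conjugate $\mathfrak u_\xi$ of $\mathfrak u$. Hence $R$ has rank at most $\dim F-\dim\mathfrak uF$.
\end{proof}

\begin{ex}\label{ex:density}
Let $L=K_n$ and $\lambda\in\C$. The \textbf{module of densities} $\FF_\lambda$ is $\OO$ with the action
\[
f\cdot g=X_f(g)+\lambda f_zg.
\]
It is $T(F)$ for the one-dimensional module $F$ on which $E$ acts by $\lambda$, so it has rank $1$. If $\lambda\neq0$, then $I(F)=\FF_\lambda$, because $f\cdot1=\lambda f_z$.
\end{ex}

\begin{cor}\label{cor:zero}
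An admissible module of rank $0$ is trivial.
\end{cor}
\begin{proof}
If $F$ is trivial, then so is $I(F)$ by Eq.~\eqref{eq:aw}. All other simple modules have positive rank by Lemma~\ref{lem:symbol} and Example~\ref{ex:density}.

Now let $V$ be nontrivial. As $L$ is simple, $V^*$ contains a nontrivial irreducible $\fs$-module. The $L$-module that it generates has a nontrivial simple quotient. So $V$ has a nontrivial simple subquotient, and $\rk V>0$.
\end{proof}

\begin{ex}\label{ex:Q}
For $K_n$, the module $\OO/\C=\FF_0/\C$ has rank $1$. For $K_3$, there is one more such module, coming from the Rumin complex \cite{Rum}. Let
\[
\Omega_H=\Omega^1/\OO\theta=\OO\,dp\oplus\OO\,dq,\qquad d_Hg=A(g)dp+B(g)dq,\qquad \QQ=\Omega_H/d_H\OO,
\]
with the action by Lie derivatives. The kernel of $d_H$ is $\C$, so $\rk\QQ=1$. The eigenspaces of $E$ on $\QQ$ have the generating function
\[
1+\frac{2t-1}{(1-t)^2(1-t^2)}=2t^3+3t^4+\cdots.
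\]
Since $E$ has no eigenvalue $0$ on $\OO/\C$ or on $\QQ$, both are simple by Corollary~\ref{cor:zero}. Their lowest eigenspaces show that they are not isomorphic to each other or to any $\FF_\lambda$.
\end{ex}

\begin{pro}\label{pro:list}
Let $V$ be a nontrivial simple admissible module with $\rk V\leq\kappa$.
\begin{enumerate}
\item If $L=S_n$, then $V$ is the submodule of $Z^k$ generated by the constant $k$-forms, where $k\in\{1,2,n-1\}$. If $k\neq1$, then $\rk V=\kappa$.
\item If $L=H_n$, then $V$ is the adjoint module.
\item If $L=K_n$, then $V$ is $\FF_\lambda$ with $\lambda\neq0$, or $\OO/\C$, or $n=3$ and $V=\QQ$.
\end{enumerate}
\end{pro}
\begin{proof}
Write $V=I(F)$, so that $\dim\mathfrak uF\leq\kappa$.

(1). Let $F$ have type $(a_1,\dots,a_k)$, with $a_k>0$ and $1\leq k<n$. Then $\mathfrak uF$ is the sum of the weight spaces with positive first coordinate. There are at least $\binom{n-1}{k-1}$ weights with first coordinate $a_1$.

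Suppose that $a_1\geq2$. If $k\geq2$, there is also a weight with first coordinate $1$, so $\dim\mathfrak uF\geq n$. If $k=1$, then $\mathfrak uF$ consists of the multiples of $x_1$ of degree $a_1$, and again $\dim\mathfrak uF\geq n$. Hence $a_1=1$, so $T(F)=\Omega^k$ and $\dim\mathfrak uF=\binom{n-1}{k-1}$. The assertion follows.

(2). The rank of the long root vector $p_1^2$ on $F$ is at least the largest coordinate of the highest weight. It is also at least the number of weights with positive first coordinate. So $F$ is the standard module, and $V$ is unique. The adjoint module is simple with $\fd$-invariants $L_{-1}$, so it is $V$.

(3). If $\fs$ acts trivially on $F$, then Example~\ref{ex:density} applies. Otherwise $F$ is the standard $\fs$-module, as in (2), and $V$ is determined by the scalar $e$ by which $E$ acts on $F$. By Example~\ref{ex:Q}, it suffices to show that at most one value of $e$ is possible for $m\geq2$, and at most two for $m=1$.

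Identify $u\in U(\fd)$ with the functional $f\mapsto((\ad u)f)(0)$. This identifies $U(\fd)$ with $L^*$ and $S^2L_{-1}\oplus L_{-2}$ with $L_0^*$. For $w\in F$ and $\mu\in F^*$, let $N(w,\mu)\in U(\fd)$ correspond to the matrix coefficient $f\mapsto\mu(\pr_0(f)w)$. By Eq.~\eqref{eq:aw}, if $\sum_i\mu_i\otimes u_i$ annihilates $V$, then $\sum_iN(w,\mu_i)u_i=0$ for all $w$. Since $\rk V=1$, any two columns $N(-,\mu)$ are linearly dependent over $D$ acting on the right.

Identify $F$ and $F^*$ with $L_{-1}$ as $\fs$-modules. By Schur's lemma, up to a fixed nonzero factor,
\[
N(a,b)=ab+\gamma[a,b],\qquad\forall a,b\in L_{-1},
\]
where $\gamma$ is a nonconstant affine function of $e$. Fix $a,b$ with $c=[a,b]\neq0$.

If $m\geq2$, choose a nonzero $a'\in L_{-1}$ commuting with $a$ and $b$. Then $N(-,b)=N(-,a')t$ for some $t\in D$. The row $a'$ gives $t=(a')^{-1}b$, and the row $a$ then gives $\gamma=0$. If $m=1$, the dependence of the columns $a$ and $b$ reads
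\[
b^2=(ba-\gamma c)a^{-2}(ab+\gamma c)=b^2+(\gamma-\gamma^2)c^2a^{-2}.
\]
So $\gamma\in\{0,1\}$.
\end{proof}

\begin{cor}\label{cor:reduce}
If $L=H_n$ or $K_n$ has a continuous pre-Lie algebra structure, then there is a surjective $1$-cocycle with finite-dimensional kernel from $L$ to one of the modules in Proposition~\ref{pro:list}.
\end{cor}
\begin{proof}
Let $V$ be as in Proposition~\ref{pro:bound}. It has a simple subquotient $V'/J$ of rank $1$. By Corollary~\ref{cor:zero}, $J$ and $V/V'$ are trivial, so $V'=V$. It remains to show that $\dim J<\infty$.

Decompose $V$ as a product of generalized $L_0$-isotypic components, and let $V^0\supset J$ be the component of the trivial module. All other components embed in $V/J$, so they are finite-dimensional. Only finitely many components, all different from $V^0$, are mapped by $L_{-1}$ or $L_1$ to vectors with nonzero projection to $V^0$. So the projection $Y$ of $L_{-1}V+L_1V$ to $V^0$ is finite-dimensional. Now $V^0/Y$ is a trivial quotient of $V$, and hence $V^0=Y$.
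\end{proof}

\section{Hamiltonian and divergence-free vector fields}\label{sec:SH}
We first treat the adjoint module, which settles the case of $H_n$. For the other modules of $S_n$, we construct a nonzero vector field in the kernel of any $1$-cocycle.

\subsection{Derivations and the series $H$}
The following elementary lemma is used repeatedly.

\begin{lem}\label{lem:gr}
Let $U=\prod_{j\geq j_0}U_j$ and $V=\prod_{j\geq j_0}V_j$, with all factors finite-dimensional. Let $\Phi:U\to V$ be a linear map which does not lower degrees, and $\gr\Phi$ its part of degree $0$.
\begin{enumerate}
\item If $\Phi$ is surjective, then $\sum_{j\leq N}\dim U_j\geq\sum_{j\leq N}\dim V_j$ for all $N$. If moreover $\dim U_j=\dim V_j$ for all $j$, then $\gr\Phi$ is bijective.
\item If $\gr\Phi$ is surjective with infinite-dimensional kernel, then so is $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), consider the block triangular map induced by $\Phi$ modulo degrees greater than $N$. For (2), solve $\Phi(u)=v$ degree by degree. In the same way, every homogeneous element of $\ker\gr\Phi$ is the lowest term of an element of $\ker\Phi$.
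\end{proof}

When applying the lemma we shift the grading of $U$ as needed, and call $\gr\Phi$ the \textbf{leading part} of $\Phi$.

\begin{lem}\label{lem:der}
Let $L=S_n$ or $H_n$. Every surjective derivation of $L$ has infinite-dimensional kernel.
\end{lem}
\begin{proof}
A derivation vanishing on $\fs$ acts on each $L_j$ by a scalar. Hence any derivation is $\pi=\ad v+\delta$, where $v=\sum_jv_j\in L$ and $\delta$ preserves degrees and kills $L_0$.

If $v_{-1}=0$, then $\pi$ does not lower degrees, and $\gr\pi$ acts on $L_0$ by $\ad v_0$, which is not injective. So $\pi$ is not surjective by Lemma~\ref{lem:gr}(1).

If $v_{-1}\neq0$, the leading part of $\pi$ is differentiation along a nonzero constant vector field. It is surjective on $\OO$ and on $\Omega^{n-2}$, and hence on $H_n=\OO/\C$ and on $S_n=d\Omega^{n-2}$. Its kernel is infinite-dimensional, so Lemma~\ref{lem:gr}(2) applies.
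\end{proof}

Combining Corollary~\ref{cor:reduce} and Lemma~\ref{lem:der} gives the following result.

\begin{pro}\label{pro:H}
There is no continuous pre-Lie algebra structure on $H_n$.
\end{pro}

\subsection{The series $S$}

\begin{lem}\label{lem:sym}
Let $n\geq3$.
\begin{enumerate}
\item Every $\omega\in Z^2$ is annihilated by a nonzero element of $S_n$.
\item Any $f_1,\dots,f_r\in\OO$ with $r\leq n-1$ are annihilated by a nonzero element of $S_n$ which vanishes at the origin.
\end{enumerate}
\end{lem}
\begin{proof}
We use linear algebra over the field of fractions of $\OO$.

(1). Let $s\geq0$ be maximal with $\omega^s\neq0$. If $2s<n$, multiply $\omega^s$ by suitable differentials of coordinates to get a nonzero closed $(n-1)$-form $i_X\vol$. It is divisible by the decomposable form $\omega^s$, so $i_X\omega=0$.

If $2s=n$, write $\omega^s=f\vol$. Set $h=f$ if $f$ is not constant, and $h=x_1$ otherwise. Define $X\neq0$ in $S_n$ by $i_X\vol=dh\wedge\omega^{s-1}$. Then
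\[
s\,i_X\omega\wedge\omega^{s-1}=i_X(\omega^s)=f\,dh\wedge\omega^{s-1}.
\]
So $s\,i_X\omega=f\,dh$, which is closed. In both cases $X\omega=d\,i_X\omega=0$.

(2). Among the $f_i-f_i(0)$ and the coordinates, choose $g_1,\dots,g_{n-1}$ whose differentials are independent and span a space containing all $df_i$. Define $X$ by $i_X\vol=g_1\,dg_1\wedge\dots\wedge dg_{n-1}$.
\end{proof}

\begin{pro}\label{pro:S}
There is no continuous pre-Lie algebra structure on $S_n$.
\end{pro}
\begin{proof}
Let $\pi:L\to V$ be as in Proposition~\ref{pro:bound}. By Proposition~\ref{pro:list}(1), there are two cases.

\emph{Case 1: $V$ has a simple subquotient of rank $\kappa$ contained in $Z^k$, where $k=2$ or $k=n-1$.} As in Corollary~\ref{cor:reduce}, this subquotient is $V/J$ with $J$ trivial. Write $V=J\oplus V'$ as $\fs$-modules. The types in $V'$ are hooks with $k\geq2$ rows. The module $L_j^*$ has type $(j+2,(j+1)^{n-2})$, which is not such a hook for $j\neq0$. So $L_jV'\subset V'$ for all $j$. Hence $J$ is a trivial quotient of $V$, which gives $J=0$ and $V\subset Z^k$.

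If $k=n-1$, then $V$ is the adjoint module, and $\pi$ contradicts Lemma~\ref{lem:der}. Otherwise $k=2$ and $n\geq4$. Then $L$ and $V$ have no $\fs$-type in common, so $\pi$ is a coboundary. By Lemma~\ref{lem:sym}(1), it is not injective.

\emph{Case 2: every nontrivial simple subquotient of $V$ is contained in $Z^1$.} Then $V=\prod_{j\geq0}V_j$, where $V_j$ is isotypic of type $(j)$. Since $L$ and $V$ have no type in common, $LV_0=0$ and $\pi$ is the coboundary of some $v\in V$.

The $\mathfrak{gl}_n$-module $L_i$ has highest weight $(i+1,0,\dots,0,-1)$. By Pieri's rule, the highest weights $\nu$ in its tensor product with the module of type $(j)$ satisfy $\nu_2\geq0\geq\nu_3$. Such a weight has type $(l)$ only if $\nu_2=\dots=\nu_n=0$, and then $l=i+j$. Hence $L_iV_j\subset V_{i+j}$.

The module $V_1$ is a sum of $r$ copies of the space of linear forms, one for each nontrivial simple subquotient of $V$, so $r\leq\rk V\leq n-1$. The $\fp$-homomorphism $V/V_0\to V_1$ induces $V/V_0\to(\Omega^1)^r$. By comparing types, its image lies in $(Z^1)^r$. Its kernel contains neither of the types $(0)$ and $(1)$, so it has no simple subquotient and is zero.

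Let $(df_1,\dots,df_r)$ be the image of $v$, and take $X\in\fp$ as in Lemma~\ref{lem:sym}(2). Then $Xv\in V_0$. But also $Xv\in\prod_{j\geq1}V_j$, since $X\in\fp$ and $LV_0=0$. So $\pi(X)=0$, a contradiction.
\end{proof}

\section{Contact vector fields}\label{sec:K}
We compute the $1$-cocycles of $K_n$ with values in the modules of Proposition~\ref{pro:list}(3), and show that none is surjective with finite-dimensional kernel. This completes the proof of Theorem~\ref{thm:main}.

\subsection{The $1$-cocycles of $K_n$}

\begin{lem}\label{lem:cocycle}
Every $1$-cocycle of $K_n$ with values in $\FF_\lambda$, $\lambda\neq0$, or in $\QQ$ is a coboundary. Every $1$-cocycle with values in $\OO/\C$ has the form $f\mapsto X_f(v)+cf_z$ with $v\in\fm$ and $c\in\C$.
\end{lem}
\begin{proof}
Let $V$ be one of these modules, $V_{(j)}$ the eigenspaces of $E$, and $\pi$ a $1$-cocycle. After subtracting a coboundary, $\pi(E)\in V_{(0)}$. For $a\in L_j$, we have
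\[
(E-j)\pi(a)=a\,\pi(E)\in V_{(j)},
\]
so both sides vanish. Thus $\pi(L_j)\subset V_{(j)}$, and $\pi(E)$ is invariant, hence zero. Subtracting the coboundary of a vector in $V_{(0)}$, we may assume that $\pi(L_0)=0$, so that $\pi$ commutes with $L_0$.

We may also assume that $\pi(L_{-1})=0$. For $\OO/\C$ and $\QQ$ this holds because $V_{(-1)}=0$. For $\FF_\lambda$, a nonzero $L_0$-homomorphism $L_{-1}\to V$ is a multiple of $a\mapsto z^ka$ with $2k+2+\lambda=0$. It is removed by a multiple of the coboundary of the $L_0$-invariant vector $z^{k+1}$.

Now $\pi$ vanishes on $\fd\oplus L_0$, so it maps $L_1$ to the $\fd$-invariants in $V_{(1)}$. For $\FF_\lambda$ and $\QQ$, there is no nonzero $\fs$-homomorphism of this kind. For $\OO/\C$, there is one up to a scalar, and it is the restriction of the $1$-cocycle $f\mapsto f_z$, which vanishes on $\fd\oplus L_0$. Since a $1$-cocycle is determined by its values on $L_{-1}$ and $L_1$, the lemma follows.
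\end{proof}

\begin{pro}\label{pro:K}
There is no continuous pre-Lie algebra structure on $K_n$ for $n\geq3$.
\end{pro}
\begin{proof}
By Corollary~\ref{cor:reduce}, it suffices to show that each $1$-cocycle $\pi$ in Lemma~\ref{lem:cocycle} either is not surjective or has infinite-dimensional kernel. We use linear symplectic changes of the variables $p_i,q_i$ freely.

\emph{Case 1: the module $\FF_\lambda$ with $\lambda\neq0$.} Here $\pi(f)=X_f(v)+\lambda f_zv$. Let $v_j$ be the component of $v$ of weight $j$.

If $v_0\neq0$, the leading part of $\pi$ is $\lambda v_0\partial_z$. If $v_0=0$ and $v_1\neq0$, we may assume that $v_1=p_1$, and the leading part is $-\partial_{q_1}+(1+\lambda)p_1\partial_z$. Each of these operators is a multiple of a partial derivative in suitable homogeneous coordinates. So $\ker\pi$ is infinite-dimensional by Lemma~\ref{lem:gr}(2).

If $v_0=v_1=0$, then $\pi$ does not lower weights. Write $v_2=az+h(p,q)$. On the quadratic forms $f\in\fs$, the map $\gr\pi$ is $f\mapsto\{f,h\}$, which is not injective. So $\pi$ is not surjective, even modulo weights at least $3$. This last argument is valid also for $\lambda=0$, and over any extension field of $\C$.

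\emph{Case 2: the module $\OO/\C$.} Here $\pi$ is induced by the map
\[
\Phi:\OO\to\OO,\qquad\Phi(f)=X_f(v)+cf_z .
\]
If $c\neq0$ or $v_1\neq0$, then $\ker\Phi$ is infinite-dimensional as in Case~1. Suppose that $c=0$ and $v_1=0$. We show that $\Phi$ has infinite-dimensional cokernel, so that $\pi$ is not surjective.

The $n-1$ series $A_i(v)$ and $B_i(v)$ lie in $\fm$. By Krull's theorem, they lie in a prime ideal of dimension one. Normalizing the quotient, we get a nonzero point $(\alpha,\beta,\zeta)$ with coordinates in $t\C[[t]]$ at which they all vanish. Let $\mathbb K=\C((t))$ and define an algebra homomorphism $\tau:\OO\to\mathbb K[[p,q,z]]$ by
\[
(\tau g)(p,q,z)=g\Big(p+\alpha,\ q+\beta,\ z+\zeta+\sum_i(\beta_ip_i-\alpha_iq_i)\Big).
\]
It commutes with $A_i$, $B_i$ and $\partial_z$. So $\tau\Phi(f)=X_{\tau f}(\tau v)$ by Eq.~\eqref{eq:Xf}, and $\tau v$ has no terms of weight $1$. Its constant term plays no role. By the last argument of Case~1, there is a nonzero $\mathbb K$-linear functional $\ell$ on $\mathbb K[[p,q,z]]$, vanishing in weights at least $3$, such that $\ell\tau\Phi=0$.

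Since $\tau$ induces an automorphism of $\mathbb K[p,q,z]$, there is a $g\in\OO$ with $\ell\tau(g)\neq0$. Choose a coordinate $y$ such that the constant term $s\in t\C[[t]]$ of $\tau y$ is nonzero. The binomial formula gives
\[
\ell\tau(y^jg)=s^jP(j),\qquad\forall j\geq0,
\]
where $P$ is a polynomial over $\mathbb K$ with $P(0)\neq0$. Almost all of these elements are nonzero, and their orders in $t$ tend to infinity. So $\ell\tau(\OO)$ is infinite-dimensional over $\C$. It is a quotient of the cokernel of $\Phi$, as required.

\emph{Case 3: the module $\QQ$ for $n=3$.} Here $\pi$ is the coboundary of the class of a $1$-form $\alpha$. Adding an element of $\OO\theta$ to $\alpha$, we may assume that $\theta\wedge d\alpha=0$. Then $d\alpha=\theta\wedge\beta$ with $\beta=\beta_1dp+\beta_2dq$, and $d(\theta\wedge\beta)=0$ gives
\begin{equation}\label{eq:closed}
A(\beta_2)=B(\beta_1).
\end{equation}
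By Cartan's formula, $\pi(f)$ is the class of $2f\beta$. So the kernel and cokernel of $\pi$ are isomorphic to those of
\[
\Psi:\OO\oplus\fm\to\Omega_H,\qquad\Psi(f,g)=f\beta+d_Hg .
\]

If $\beta(0)\neq0$, we may assume that $\beta(0)=dp$. The leading part $(f,g)\mapsto f\,dp+d_Hg$ is surjective because $B$ is, and its kernel contains an element with $g=p^j$ for each $j\geq1$. So $\ker\Psi$ is infinite-dimensional.

Let $\beta(0)=0$. By Eq.~\eqref{eq:closed}, the part of $\beta$ whose coefficients are linear in $p,q$ is $dh$ for a quadratic form $h(p,q)$.

Suppose that $h$ is nondegenerate. Rescaling $f$, we may assume that $h=pq$. The leading part of $\Psi$ is $(f,g)\mapsto f\,d(pq)+d_Hg$. A form $a\,dp+b\,dq$ lies in its image if and only if $pa-qb$ lies in the image of
\[
pA-qB=(p\partial_p-q\partial_q)+2pq\,\partial_z .
\]
The two summands commute, and the second is locally nilpotent on polynomials. So this operator is invertible on each eigenspace of $p\partial_p-q\partial_q$ with nonzero eigenvalue. It maps the remaining eigenspace $\C[pq,z]$ onto $pq\,\C[pq,z]$. Its image is therefore the ideal $(p,q)$, and the leading part of $\Psi$ is surjective. The kernel of the leading part contains an element with $g=(pq)^j$ for each $j\geq1$. Again $\ker\Psi$ is infinite-dimensional.

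Finally suppose that $h$ is degenerate, say $h\in\C p^2$. Assign the new weights $3,2,5$ to $p,q,z$, and the weights $3,2$ to $dp,dq$. Then $d_H$ preserves weights. The monomial forms of weight at most $5$ are $dp$, $dq$, $q\,dq$, $p\,dq$ and $q\,dp$, and none of them occurs in $\beta$. So $\Psi$ does not lower weights when the weight of $f$ is shifted by $6$. The dimensions of the target minus those of the source have the generating function
\[
1+\frac{t^2+t^3-1-t^6}{(1-t^2)(1-t^3)(1-t^5)} .
\]
It is asymptotic to $\frac1{30}(1-t)^{-2}$ as $t\to1^-$, so some partial sum of its coefficients is positive. By Lemma~\ref{lem:gr}(1), $\Psi$ is not surjective.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Cartan's theorem, a simple linearly compact Lie algebra is finite-dimensional, or is isomorphic to $W_n$ or to one of the Lie algebras listed in Section~\ref{sec:rank}. The finite-dimensional ones have no pre-Lie algebra structure \cite{Hel,Med}. Eq.~\eqref{eq:flat} defines a continuous one on $W_n$. The remaining cases are Propositions~\ref{pro:H}, \ref{pro:S} and~\ref{pro:K}.
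\end{proof}

\begin{cor}\label{cor:local}
\begin{enumerate}
\item For $L=S_n$, $H_n$ or $K_n$ as in Section~\ref{sec:rank}, the polynomial Lie algebra $\bigoplus_jL_j$ has no pre-Lie algebra structure with $L_i\diamond L_j\subset\bigoplus_{k\geq i+j-c}L_k$ for a constant $c$. In particular, it has no graded one.
\item Consider a smooth manifold of dimension at least $2$ with a volume form, a symplectic form or a contact structure. The sheaf of vector fields preserving this structure has no pre-Lie algebra structure given by a bidifferential operator.
\end{enumerate}
\end{cor}
\begin{proof}
A product as in (1) extends continuously to $L$. For (2), fix a point. By Borel's lemma, applied to generating functions or $(n-2)$-forms, every formal vector field preserving the structure is the Taylor series of a local one. So a bidifferential product induces a continuous pre-Lie algebra structure on the Taylor series. Its complexification contradicts Theorem~\ref{thm:main}.
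\end{proof}

\section{Graded pre-Lie algebra structures on $W_n$}\label{sec:W}
We construct a family of graded pre-Lie algebra structures on $W_n$ and show that there are no others.

A graded product is determined by its restriction to polynomial vector fields. So let $P=\C[x_1,\dots,x_n]$ and $L=\operatorname{Der}P=\bigoplus_{j\geq-1}L_j$, where $n\geq1$ and the fields in $L_j$ have coefficients of degree $j+1$. For a module $F$ of $L_0=\mathfrak{gl}_n$, the polynomial tensor module is $P\otimes F$ with
\[
X(g\otimes w)=X(g)\otimes w+\sum_{i,j}\partial_j(X_i)\,g\otimes(x_j\partial_i)w,\qquad X=\sum_iX_i\partial_i .
\]
Given $\Lambda\in\operatorname{End}(L_{-1})$, take $F=L_{-1}$ with $x_j\partial_i$ acting by $\delta_{ij}\Lambda$. Identifying $P\otimes L_{-1}$ with $L$, the action becomes
\[
X\cdot Y=\nabla_XY+\dv(X)\Lambda Y .
\]
The coboundary of $\mathbf x=\sum_ix_i\partial_i$ is
\[
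\pi_\Lambda(X)=X+\dv(X)\Lambda\mathbf x .
\]

\begin{lem}\label{lem:W}
The map $\pi_\Lambda$ is bijective if and only if the eigenvalues of $\Lambda$ satisfy Eq.~\eqref{eq:nonres}. For any $\Lambda$, its cokernel in degrees at most $N$ has dimension $O(N^{n-1})$.
\end{lem}
\begin{proof}
The map $\pi_\Lambda$ preserves degrees and fixes the divergence-free fields. On $L/\ker\dv\cong P$ it induces $g\mapsto g+\dv(g\Lambda\mathbf x)$. Putting $\Lambda$ in triangular form, we see that the eigenvalues of this operator are $1+\sum_ia_i\lambda_i$, one for each monomial $\prod_ix_i^{a_i-1}$. The points $(a_i)$ with eigenvalue $0$, if there are any, lie on an affine hyperplane.
\end{proof}

\begin{thm}\label{thm:W}
The pre-Lie algebra structures on $L$ with $L_i\diamond L_j\subset L_{i+j}$ are exactly the products
\[
X\diamond_\Lambda Y=\pi_\Lambda^{-1}\big(\nabla_X\pi_\Lambda(Y)+\dv(X)\Lambda\pi_\Lambda(Y)\big),
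\]
where the eigenvalues of $\Lambda\in\operatorname{End}(L_{-1})$ satisfy Eq.~\eqref{eq:nonres}. Different $\Lambda$ give different products. Two of them are isomorphic as graded algebras if and only if the corresponding matrices are conjugate.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:W}, each $\diamond_\Lambda$ comes from a bijective $1$-cocycle which preserves degrees.

Conversely, let $\pi:L\to V$ be the bijective $1$-cocycle of a graded structure, and let $F$ be the $L_0$-module $V_{-1}$. The projection $V\to F$ induces a graded homomorphism $\varphi:V\to P\otimes F$ which is the identity on $F$. The difference between $\varphi\pi$ and the coboundary of $\sum_ix_i\otimes\pi(\partial_i)$ vanishes on $L_{-1}$, so it commutes with all $\partial_i$. It preserves degrees, so it is zero by induction on the degree.

We claim that $\mathfrak{sl}_n$ acts trivially on $F$. Otherwise $n\geq2$ and, as $\dim F=n$, the $\mathfrak{sl}_n$-module $F$ is the space of constant fields or the space of linear forms. For a linear form $\xi$ and a constant field $\eta$ with $\eta(\xi)=0$, the image $\varphi(V_0)$ contains
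\[
(\xi^2\eta)(1\otimes w)=2\xi\otimes(\xi\eta)w,\qquad\forall w\in F.
\]
Hence $V_0$ contains the adjoint module or the module of quadratic forms, and for $n=2$ these coincide. By Whitehead's lemma and the injectivity of $\pi$, some vector in $V_0$ has zero stabilizer in $\mathfrak{sl}_n$, and then so does a generic vector.

Since $\dim V_0=n^2$, in the first case $V_0=\mathfrak{sl}_n\oplus\C$, where every stabilizer is nonzero. In the second case with $n\geq3$, a generic vector is $(h,u)$, where $h$ is a nondegenerate quadratic form and $u$ lies in a module of dimension $n(n-1)/2$. Then the coboundary of $u$ is a bijective $1$-cocycle of the semisimple Lie algebra $\mathfrak{so}(h)$, which is impossible. This proves the claim (compare \cite{Bau}).

Therefore $x_j\partial_i$ acts on $F$ by $\delta_{ij}\Lambda$ for some $\Lambda$, and $\varphi\pi=\pi_\Lambda$. The graded dual of the cokernel of $\varphi$ is a submodule of a free $\C[\partial_1,\dots,\partial_n]$-module. If it were nonzero, it would grow like $N^n$, contrary to Lemma~\ref{lem:W}. So $\varphi$ is surjective, and it is bijective by comparing dimensions in each degree. Hence $\pi_\Lambda$ is bijective and $\diamond=\diamond_\Lambda$.

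Finally, $(x_1\partial_1)\diamond_\Lambda\eta=\Lambda\eta$ for $\eta\in L_{-1}$, so the product determines $\Lambda$. A graded automorphism of $L$ is determined by its restriction to $L_{-1}$. Thus it is a linear change of coordinates, and it acts on $\Lambda$ by conjugation.
\end{proof}

\begin{ex}
Let $n=1$, $\Lambda=\lambda$ and $e_i=x^{i+1}\partial$. Theorem~\ref{thm:W} gives
\[
e_i\diamond e_j=\frac{\big(j+1+\lambda(i+1)\big)\big(1+\lambda(j+1)\big)}{1+\lambda(i+j+1)}\,e_{i+j},\qquad \lambda\neq-1,-\tfrac12,-\tfrac13,\dots,
\]
for $i+j\geq-1$, and $e_{-1}\diamond e_{-1}=0$. Products of this shape are known on the Witt algebra \cite{Kup,KCB}.
\end{ex}

\end{document}
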